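\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\indi}{\mathbf 1}
\newcommand{\ltr}{\lambda_{tr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Deep minima of the $(p,k)$ spiked tensor model]{The exact number of deep minima and the sharp trivialization threshold of the $(p,k)$ spiked tensor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, for all $p\ge3$ and $k\ge1$, the explicit signal strength at which the bottom of the $(p,k)$ spiked tensor landscape becomes trivial. Above this threshold there is exactly one deep minimum (two if $k$ is even), up to an exponentially small error in $L^1$. In particular, the limiting constant of Auffinger, Ben Arous and Li is identically one. Below the threshold there are exponentially many deep minima with overwhelming probability. When the transition is continuous, the mean number of deep minima doubles at the threshold, and its crossover is given by the Tracy--Widom law. We also confirm the prediction that this threshold is sharp for the formulas giving the energy and overlap of the ground state.
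\end{abstract}
\maketitle

\section{Introduction}

When a deterministic signal is added to a random function of many variables, the bottom of the landscape may change from a crowd of competing minima into a single well. One would like to know where this happens, and how many minima there are on either side of the transition and at the transition itself. We study these questions for the spherical $p$-spin model with a monomial signal.

Fix integers $p\ge3$ and $k\ge1$, a number $\lambda>0$, and a point $\mathbf v_0$ of the sphere $S^{N-1}(\sqrt N)$. The Hamiltonian of the $(p,k)$ spiked tensor model is
\[
H_N(\sigma)=\frac1{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^NJ_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}-\frac{\lambda N}k\Big(\frac{\sigma\cdot\mathbf v_0}N\Big)^k,\qquad \sigma\in S^{N-1}(\sqrt N),
\]
with independent standard Gaussian couplings. Let $\Crt_N(M,E)$ be the number of critical points whose overlap $m=\sigma\cdot\mathbf v_0/N$ lies in $M$ and whose energy $x=H_N(\sigma)/N$ lies in $E$. Let $\Crt_{N,\ell}(M,E)$ count those of index $\ell$. Write $L_N=\min H_N$, and let $m_N$ be the overlap of a minimizer. Set
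\begin{equation}\label{eq:Phi}
\Phi(m)=\frac{\lambda m^k}k+\sqrt{p(1-m^2)},\qquad m_c=\sqrt{\frac{p-2}{p-1}},\qquad \beta=\frac p{p-1}.
\end{equation}
When $\Phi$ has a critical point in $(0,1)$, let $m_*$ be the largest one and put $x_*=-\Phi(m_*)$.

Auffinger, Ben Arous and Li \cite[Theorems 1.1 and 1.2]{ABL} considered windows $M\times E$ around $(m_*,x_*)$ with $\sup E<-2/\sqrt\beta-|1/p-1/k|\lambda$. They proved that, for $\lambda$ large enough, the mean number of minima in such a window converges to a constant $C(\lambda,p,k)$, and that $C(\lambda,p,k)\to1$ as $\lambda\to\infty$. Our first result shows that this constant equals one. It applies at every signal strength and to every window that avoids the rough part of the landscape.

Let $\mu_{sc}$ be the semicircle law on $[-2,2]$ and $\Omega(r)=\int\log|r-w|\,\mu_{sc}(dw)$. Put
\begin{equation}\label{eq:coords}
\tau=(p-1)(1-m^2),\qquad h=\frac{\lambda m^{k-1}}{\sqrt{p(p-1)}},\qquad r=-\sqrt\beta\,x-\Big(\frac pk-1\Big)mh .
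\end{equation}
The annealed complexity of critical points (see \cite{BMMN,ABL,Pi}) is
\begin{equation}\label{eq:S}
S(m,x)=\frac12\Big(1+\log\tau-\tau h^2-\frac{(r-mh)^2}\beta\Big)+\Omega(r).
\end{equation}
Define a compact set $\mathcal R$ and a finite set $\mathcal Z$ by
\[
\mathcal R=\{(m,x):|m|\le m_c,\ S(m,x)\ge0\},\qquad
\mathcal Z=\{(m,-\Phi(m)):m_c<|m|<1,\ \Phi'(m)=0\}.
\]

\begin{theorem}\label{thm:count}
Let $\lambda>0$, and let $M\subset[-1,1]$ and $E\subset(-\infty,0]$ be closed intervals such that $M\times E$ does not meet $\mathcal R$. Suppose that each point of $\mathcal Z\cap(M\times E)$ is interior to $M\times E$ and has $\Phi''(m)\ne0$. Let $n_0$ and $n_1$ be the numbers of these points with $\Phi''(m)<0$ and $\Phi''(m)>0$. Then, for some $c>0$,
\begin{gather*}
\E\,\big|\Crt_{N,0}(M,E)-n_0\big|=O(e^{-cN}),\\
\E\,\Crt_{N,1}(M,E)=n_1+O(e^{-cN}),\qquad \E\,\Crt_N(M,E)=n_0+n_1+O(e^{-cN}).
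\end{gather*}
\end{theorem}

On $\mathcal R$ we have $\tau\ge1$, and $\Omega$ grows logarithmically, so $\mathcal R$ is bounded uniformly in $\lambda$. For $k\ne p$ and large $\lambda$, the windows of \cite{ABL} therefore avoid $\mathcal R$.

We next determine when the bottom of the landscape is trivial. Let $E_0$ be the positive zero of
\[
u\mapsto\tfrac12\big(1+\log(p-1)-u^2\big)+\Omega(\sqrt\beta\,u).
\]
Then $-E_0$ is the limiting ground state energy of the model without signal \cite{ABC,Su17,CS}. Define
\[
k_c=\frac{p-2}{E_0/\sqrt\beta-1},\qquad \Lambda(m)=\frac{\sqrt p\,m^{2-k}}{\sqrt{1-m^2}},\qquad \lambda_c=\Lambda(m_c).
\]
One has $2<k_c<p$. The trivialization threshold is
\begin{equation}\label{eq:ltr}
\ltr=\Lambda(m_{tr}),\qquad\text{where}\quad
\sqrt{1-m_{tr}^2}=\begin{cases}(p-1)^{-1/2},&k\le k_c,\\[2mm]
\dfrac{2\sqrt p}{kE_0+\sqrt{k^2E_0^2-4p(k-1)}},&k>k_c,\end{cases}
\end{equation}
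and $m_{tr}>0$. The almost sure limit $L=\lim L_N/N$ exists for every $\lambda$ (Proposition \ref{prop:profile}). We count deep minima by
\[
\D_N(\eps)=\Crt_{N,0}\big([-1,1],(-\infty,L+\eps]\big).
\]
Let $d_k=1$ if $k$ is odd and $d_k=2$ if $k$ is even. This is the number of poles favored by the signal.

\begin{theorem}\label{thm:sharp}
Let $p\ge3$ and $k\ge1$.
\begin{enumerate}
\item[(i)] If $\lambda>\ltr$, then for all small $\eps>0$ there is $c>0$ such that
\[\E\,|\D_N(\eps)-d_k|=O(e^{-cN}).\]
The same holds if critical points of all indices are counted.
\item[(ii)] If $\lambda<\ltr$, or if $\lambda=\ltr$ and $k\ge k_c$, then for every $\eps>0$ there is $c>0$ such that, for large $N$,
\[\Pp\big(\D_N(\eps)\ge e^{cN}\big)\ge1-e^{-cN}.\]
\end{enumerate}
\end{theorem}

The only remaining case is $\lambda=\ltr$ with $k<k_c$. There we obtain the whole critical window. Let $\mathrm{TW}_1$ have the Tracy--Widom law of the Gaussian Orthogonal Ensemble (GOE).

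\begin{theorem}\label{thm:window}
Let $k<k_c$ and $w\in\R$. Take the signal strength $\lambda_N=\ltr\big(1+\frac{p-k}{p-2}\,wN^{-1/3}\big)$, and define $\D_N$ with the value of $L$ at $\ltr$. Then for all small $\eps>0$,
\[
\lim_{N\to\infty}\E\,\D_N(\eps)=2d_k\,e^{-w^3/3}\,\E\,e^{w\,\mathrm{TW}_1}.
\]
In particular, the limit at $\lambda=\ltr$ is $2d_k$.
\end{theorem}

Thus, for each fixed $\lambda$, the limiting mean number of deep minima is $d_k$, $2d_k$ or $\infty$. We do not determine the exponential rate in the last case. The same threshold governs the ground state.

\begin{theorem}\label{thm:gs}
If $\lambda>\ltr$, then almost surely
\begin{equation}\label{eq:gs}
L_N/N\to x_*\qquad\text{and}\qquad |m_N|\to m_*.
\end{equation}
If $\lambda<\ltr$, then $\limsup|m_N|<m_c$ almost surely, and the two limits in \eqref{eq:gs} cannot both hold. If moreover $k\ge p$ or $\lambda\ge\lambda_c$, then $L_N/N\to-E_0$ and $m_N\to0$ almost surely.
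\end{theorem}

\begin{remark}\label{rem:conj}
The limits \eqref{eq:gs} were proved for large $\lambda$ in \cite[Theorem 1.7]{ABL}. Remark 1.8 of that paper introduces an implicit threshold: the least $\lambda$ such that $m_*\ge m_c$ and $S(\cdot,x_*)\le0$ at low latitudes, subject to a further monotonicity requirement. The authors expected that requirement to be redundant, and \eqref{eq:gs} to fail below the threshold.

With $S$ given by \eqref{eq:S} at all energies, and without the monotonicity requirement, their definition gives exactly \eqref{eq:ltr}. Indeed, $S(\cdot,x_*)\le0$ for $\lambda\ge\ltr$ by Proposition \ref{prop:deep}. If $m_*\ge m_c$ and $\lambda<\ltr$, then $k>2$ and $-E_0<x_*<0$ by Lemma \ref{lem:thr}, so that $S(0,x_*)>0$. Theorem \ref{thm:gs} thus shows that monotonicity is not needed and that the threshold is sharp. For $(p,k)=(3,1),(3,2),(3,3),(4,3)$, formula \eqref{eq:ltr} gives $\sqrt3$, $\sqrt6$, $3.619\ldots$ and $3\sqrt2$, the values reported in \cite[Figure 2]{ABL}.
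\end{remark}

We close with related work and an outline. The phase diagram of the model was predicted by the replica method in \cite{GS,RBBC}. For $k=1$ and $\lambda>\ltr=\sqrt{p(p-2)}$, Belius, \v Cern\'y, Nakajima and Schmidt \cite{BCNS} proved that the whole landscape is trivial; see also Huang and Sellke \cite{HS}. For $k=p$, the ground state was found at all signal strengths by Jagannath, Lopatto and Miolane \cite{JLM}, whose device of optimizing over each parallel we use. Tracy--Widom crossovers for the mean number of minima were discovered by Fyodorov and Nadal \cite{FN}. For isotropic spherical models, such as spin glasses in a random field, they were computed by Fyodorov and Le Doussal \cite{FLD} and Fyodorov \cite{Fy}. Theorem \ref{thm:window} establishes such a crossover for a deterministic, possibly nonlinear, signal.

Section \ref{sec:count} proves Theorem \ref{thm:count}. As in \cite{ABL}, we pass to a signed count. We then observe that its mean does not change when the noise is replaced by a linear function, so no asymptotics of Hermite polynomials are needed.

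Section \ref{sec:gs} proves Theorem \ref{thm:gs} by comparing the complexity at each latitude with a single curve, which depends on neither $k$ nor $\lambda$.

Section \ref{sec:many} proves Theorem \ref{thm:sharp}. Part (ii) uses a perturbation of the disorder, in the spirit of the multiple valley arguments of Chatterjee \cite{Ch}. To produce true local minima we need a spectral gap at the ground state of a parallel. Sellke \cite{Se} obtained such gaps for even mixtures. Ours are not even in general, and we use log-concavity instead. On the equator, the existence of exponentially many deep minima goes back to Subag \cite{Su17}.

Section \ref{sec:window} proves Theorem \ref{thm:window}. The appendices contain the Kac--Rice estimates and the deterministic analysis.

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

We work on the unit sphere, with $v=\mathbf v_0/\sqrt N$, $m=\sigma\cdot v$ and
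\[
F(\sigma)=-\frac{H_N(\sqrt N\sigma)}N=X(\sigma)+\frac{\lambda m^k}k,\qquad \E X(\sigma)X(\sigma')=\frac{(\sigma\cdot\sigma')^p}N .
\]
Minima of $H_N$ are maxima of $F$, and $x=-F$. The variable $r=\sqrt\beta X+mh$ is the radial derivative of $F$ divided by $\sqrt{p(p-1)}$. We use both $(m,x)$ and $(m,r)$ as coordinates and write $\Sigma(m,r)=S(m,x)$. The symbols $\nabla$ and $\nabla^2$ denote spherical derivatives. Constants $c,C>0$ do not depend on $N$. An event has \emph{overwhelming probability} if its complement has probability $O(e^{-cN})$.

Since $\beta\tau+m^2=1+\tau$, completing the square in $h$ gives
\begin{equation}\label{eq:square}
2\Sigma=K(\tau,r)-y^2,\qquad K(\tau,r)=1+\log\tau-\frac{\tau r^2}{1+\tau}+2\Omega(r),\qquad y=\sqrt{\frac{1+\tau}\beta}\Big(\frac{mr}{1+\tau}-h\Big).
\end{equation}
Note that $|m|>m_c$ if and only if $\tau<1$. For $0<|m|<1$, substitution shows that
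\begin{equation}\label{eq:RSpoint}
\Phi'(m)=0,\quad x=-\Phi(m)\qquad\Longleftrightarrow\qquad h=\frac m{\sqrt\tau},\quad r=\sqrt\tau+\frac1{\sqrt\tau}.
\end{equation}

\begin{proposition}\label{prop:K}
\begin{enumerate}
\item[(a)] On $\{|m|>m_c\}$ we have $S\le0$. The zeros of $S$ there are the points of $\mathcal Z$ and finitely many points with $x>0$ and $\Phi'(m)\ne0$.
\item[(b)] For $\tau>1$, the function $K(\tau,\cdot)$ is strictly decreasing on $[0,\infty)$ and has a zero $\varrho(\tau)>2$. With $\varrho(1)=2$, the function $\varrho$ is continuous on $[1,\infty)$, and $K(\tau,r)<0$ whenever $r>\varrho(\tau)$. Moreover $\varrho(p-1)=\sqrt\beta E_0$.
\end{enumerate}
\end{proposition}

For a Morse function $f$ on the sphere, let $\chi(f,M)$ be the sum of $\sgn\det(-\nabla^2f)$ over the critical points with overlap in $M$.

\begin{proposition}\label{prop:linear}
Let $g$ be a standard Gaussian vector in $\R^N$ and $F^{\rm lin}(\sigma)=\sqrt{p/N}\,g\cdot\sigma+\lambda m^k/k$. For every interval $M$ and every $N\ge3$,
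\[\E\,\chi(F,M)=\E\,\chi(F^{\rm lin},M).\]
\end{proposition}

Both propositions are proved after the theorem.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take a point of $\mathcal Z\cap(M\times E)$, with coordinates $(m_o,r_o)$ and $\tau_o=\tau(m_o)<1$. Let $\ell=0$ if $\Phi''(m_o)<0$, and $\ell=1$ otherwise. For small $\delta>0$ put $M_o=[m_o-\delta,m_o+\delta]$ and $V=M_o\times[r_o-\delta,r_o+\delta]$. By Proposition \ref{prop:K}(a) and Lemma \ref{lem:first}, the mean number of critical points in $(M_o\times\R)\setminus V$ is $O(e^{-cN})$. The same is true for the part of $M\times E$ outside all such squares $V$. It remains to count the critical points in $V$.

We first identify their index. In the Kac--Rice formula \eqref{eq:KR}, the normalized Hessian of $H_N$ is $A=r-W-\theta ee^T$, where $W$ is a GOE matrix. By \eqref{eq:RSpoint} and \eqref{eq:Omega}, $r_o>2$ and $\Omega'(r_o)=\sqrt{\tau_o}$. Gaussian concentration and rotation invariance show that, with overwhelming probability, $\|W\|\le1+r_o/2$ and $e^T(r_o-W)^{-1}e$ is within any fixed distance of $\sqrt{\tau_o}$. At $m_o$,
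\[
1-\theta\sqrt{\tau_o}=1-(k-1)(1-m_o^2)=-p^{-1/2}(1-m_o^2)^{3/2}\,\Phi''(m_o).
\]
If $\delta$ is small, then on this event $r-W$ is positive definite throughout $V$, and
\[\det A/\det(r-W)=1-\theta\,e^T(r-W)^{-1}e\]
has sign $(-1)^\ell$. Hence $A$ has index $\ell$. Since $\Sigma\le0$ on $V$, the Cauchy--Schwarz inequality and \eqref{eq:det} show that the other indices contribute $O(e^{-cN})$ to the mean. If $Z$ is the number of critical points of index $\ell$ in $V$, Proposition \ref{prop:linear} now gives
\begin{equation}\label{eq:Z}
\E Z=(-1)^\ell\,\E\,\chi(F^{\rm lin},M_o)+O(e^{-cN}).
\end{equation}

Write $g=g_1v+g_\perp$ with $g_\perp\perp v$. Almost surely, the critical points of $F^{\rm lin}$ are the points $mv\pm\sqrt{1-m^2}\,g_\perp/|g_\perp|$ for which $m$ is a critical point of
\[
\Phi_\pm(m)=\frac{\lambda m^k}k+\sqrt{p/N}\,\Big(g_1m\pm|g_\perp|\sqrt{1-m^2}\Big).
\]
They are the critical points of a trigonometric polynomial of degree $k$, so there are at most $2k$ of them. With overwhelming probability, $(g_1,|g_\perp|)/\sqrt N$ is within any fixed distance of $(0,1)$. For small $\delta$, the function $\Phi_-$ then has no critical point in $M_o$. The function $\Phi_+$ has exactly one, and there $\Phi_+''$ has the sign of $\Phi''(m_o)$. The corresponding point is the nondegenerate maximum of $F^{\rm lin}$ on its parallel, and the mixed second derivatives vanish. Hence $\chi(F^{\rm lin},M_o)=(-1)^\ell$ with overwhelming probability, and \eqref{eq:Z} yields $\E Z=1+O(e^{-cN})$.

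Finally let $\ell=0$. Then $\Phi(m_o)>\Phi(m_o\pm\delta)$. By Proposition \ref{prop:profile}, $F$ has a local maximum with overlap in $M_o$ with overwhelming probability. Therefore
\[\E|Z-1|=\E Z-1+2\Pp(Z=0)=O(e^{-cN}).\]
Summing over the squares $V$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
The function $K$ is even in $r$. For $r=z+1/z$ with $0<z\le1$, and $\zeta=z^2$, formula \eqref{eq:Omega} gives
\begin{equation}\label{eq:Kz}
K(\tau,r)=\log\frac\tau\zeta-\frac{(1+\zeta)(\tau-\zeta)}{\zeta(1+\tau)}.
\end{equation}
For $r>0$, the derivative $\partial_rK$ has the sign of $\Omega'(r)/r-\tau/(1+\tau)$. The ratio $\Omega'(r)/r$ equals $1/2$ on $(0,2]$ and $\zeta/(1+\zeta)$ on $[2,\infty)$.

If $\tau<1$, the unique maximum over $r\ge0$ is therefore at $\zeta=\tau$, where $K=0$. By \eqref{eq:square}, $\Sigma\le0$, with equality exactly when $(h,r)=\pm(m/\sqrt\tau,\sqrt\tau+1/\sqrt\tau)$. The plus sign gives $\mathcal Z$. The minus sign gives finitely many points with $mh<0$ and $X=-\sqrt{p(1-m^2)}$, so that $x>0$ and $\Phi'(m)\neq0$.

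If $\tau>1$, then $K(\tau,\cdot)$ decreases strictly to $-\infty$, and $K(\tau,2)=\log\tau-2\frac{\tau-1}{\tau+1}>0$. The function $K(1,\cdot)$ vanishes at $2$ and is negative beyond $2$. This proves (b); its last assertion is the definition of $E_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
At each point, the gradients of $F$ and $F^{\rm lin}$ have the same law and are independent of the Hessians. By the Kac--Rice formula, it suffices to show that the Hessians have the same mean determinant. Let $B$ be minus the Hessian of the signal. By \eqref{eq:cov} and the identity $p^2=p+p(p-1)$,
\[
-\nabla^2F^{\rm lin}\overset d=B+\sqrt{p/N}\,Z_1I,\qquad
-\nabla^2F\overset d=B+\sqrt{p/N}\,Z_1I+\sqrt{p(p-1)}\,T,\qquad T=\frac{Z_2}{\sqrt N}I-W,
\]
where $Z_1,Z_2$ are standard Gaussians and $Z_1,Z_2,W$ are independent. The covariance
\[\E T_{ij}T_{ab}=(\delta_{ij}\delta_{ab}+\delta_{ia}\delta_{jb}+\delta_{ib}\delta_{ja})/N\]
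is symmetric in $j$ and $b$. Expand a minor of $T$ by Wick's formula. For each pairing of its rows, exchanging the columns assigned to the first pair reverses the sign of the permutation and preserves the product of covariances. So every minor of positive order has mean zero. (This is the cancellation behind the mean Euler characteristic formulas of \cite{AT}.) Consequently $\E\det(B'+tT)=\det B'$ for all deterministic $B'$ and $t$, and the claim follows by conditioning on $Z_1$.
\end{proof}

\section{The ground state energy and overlap}\label{sec:gs}

Theorem \ref{thm:gs} rests on two propositions. The first describes the maximum of $F$ on each parallel. It is deduced in Appendix \ref{app:var} from the zero temperature Parisi formula.

\begin{proposition}\label{prop:profile}
There is a continuous function $P(m)=\lambda m^k/k+\G(m^2)$ on $[-1,1]$ such that, for every $\eta>0$, with overwhelming probability,
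\[\sup_m\Big|\max_{\sigma\cdot v=m}F(\sigma)-P(m)\Big|\le\eta .\]
In particular $L=-\max P$. We have $P(0)=E_0$, $P=\Phi$ on $\{|m|\ge m_c\}$, and $P<\Phi$ on $\{|m|<m_c\}$. The function $\alpha\mapsto P(\sin\alpha)+C\alpha^2$ is convex on $[-\pi/2,\pi/2]$ for some $C$, and $P$ is not constant on any open subinterval of $(-m_c,m_c)$.
\end{proposition}

The second says that the only competitor of $m_*$ is the equator. By Lemma \ref{lem:thr}, its hypothesis holds for all $\lambda\ge\ltr$.

\begin{proposition}\label{prop:deep}
Suppose that $k\ge p$ or $\lambda\ge\lambda_c$. Let $u=\Phi(m_*)$ if $\lambda\ge\ltr$, and $u=E_0$ otherwise. If $x\le-u$ and $S(m,x)\ge0$, then $x=-u$, and
\[
\text{either}\quad m=0\ \text{ and }\ u=E_0,\qquad\text{or}\quad \lambda\ge\ltr\ \text{ and }\ m^k=m_*^k .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gs} assuming Propositions \ref{prop:profile} and \ref{prop:deep}]
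Suppose first that $k\ge p$ or $\lambda\ge\lambda_c$. Let $V$ be any open neighborhood of the points listed in Proposition \ref{prop:deep}. The set $\{S\ge0\}$ is compact, so $S<0$ on $\{x\le-u+\eps\}\setminus V$ for some $\eps>0$. By Lemma \ref{lem:first}, this set contains no critical point with overwhelming probability. Since $\max P\ge u$, the ground state lies in $V$ with overwhelming probability. Hence $L=-u$. If $\lambda>\ltr$, then $u>E_0$ by Lemma \ref{lem:thr}, and the Borel--Cantelli lemma gives \eqref{eq:gs}. If $\lambda<\ltr$, it gives $m_N\to0$.

Now let $k<p$ and $\lambda<\lambda_c$. By Lemma \ref{lem:thr}, $\Phi'<0$ on $[m_c,1)$. By the convexity in Proposition \ref{prop:profile}, the left derivative of $P$ at $m_c$ is at most $\Phi'(m_c)<0$. As $P(m)\le P(|m|)$, all maximizers of $P$ lie in $(-m_c,m_c)$. Hence $\limsup|m_N|<m_c$.

Finally, suppose that $\lambda<\ltr$ and $|m_N|\to m_*$. Then $m_*<m_c$, and $-L\le P(m_*)<\Phi(m_*)=-x_*$.
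\end{proof}

If $\lambda=\ltr$ and $k\ge k_c$, then $u=E_0=P(0)$ by Lemma \ref{lem:thr}. The proof above therefore also shows that
\begin{equation}\label{eq:low}
\text{in the cases of Theorem \ref{thm:sharp}(ii), $P$ has a maximizer in $(-m_c,m_c)$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:deep}]
By Lemma \ref{lem:thr}, $u\ge E_0$. If $|m|>m_c$, then $(m,x)\in\mathcal Z$ by Proposition \ref{prop:K}(a). Then $m^k>0$, and $|m|$ is a critical point of $\Phi$ with $\Phi(|m|)\ge E_0$. Lemma \ref{lem:thr} gives the second alternative. From now on $|m|\le m_c$, that is, $1\le\tau\le p-1$.

\emph{Case I: $k\ge p$.} Put $X=-x-\lambda m^k/k$ and $r'=\sqrt\beta X+|mh|$. If $mh\ge0$, then $r'=r\ge-\sqrt\beta x$ by \eqref{eq:coords}. If $mh<0$, then $X>-x>0$. In both cases $r'\ge|r|$ and $r'\ge-\sqrt\beta x\ge\varrho(p-1)$. Since $\Omega$ increases with $|r|$,
\[0\le2\Sigma(m,r)\le2\Sigma(|m|,r')\le K(\tau,r').\]
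Thus $r'\le\varrho(\tau)$. By Lemma \ref{lem:rho}, $\varrho$ is strictly increasing. Hence $\tau=p-1$ and $-x=u=E_0$, which is the first alternative.

\emph{Case II: $k<p$ and $\lambda\ge\lambda_c$.} Regard $|m|$ as a function of $\tau$ and put
\[\bar r(\tau)=\sqrt\beta\,u-(p/k-1)|mh| .\]
Then $r\ge\bar r(\tau)$, with equality only if $x=-u$ and $m^k\ge0$. At one endpoint, $\bar r(p-1)=\sqrt\beta u\ge\varrho(p-1)$, with equality only if $u=E_0$. At the other, Lemma \ref{lem:thr} gives $m_*\ge m_c$ and $u\ge\Phi(m_*)$, so by \eqref{eq:RSpoint},
\[
\bar r(1)\ge\sqrt\beta\,\Phi(m_*)-(p/k-1)m_*h(m_*)=\sqrt{\tau(m_*)}+1/\sqrt{\tau(m_*)}\ge2=\varrho(1).
\]
Equality here forces $m_*=m_c$ and $\Phi(m_*)=u\ge E_0$, and hence $\lambda\ge\ltr$. Since $S(m,x)\ge0$ implies $r\le\varrho(\tau)$, it suffices to prove that $\bar r>\varrho$ on $(1,p-1)$.

If this fails, then $\bar r-\varrho$ has a local minimum at some $\tau\in(1,p-1)$. There $\bar r'=\varrho'$ and $\bar r''\ge\varrho''$. Taking $m>0$, we compute
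\[
\bar r'=\frac{p-k}{2(p-1)}\,\frac\lambda{\lambda_c}\Big(\frac m{m_c}\Big)^{k-2},\qquad a:=-\frac{\bar r''}{\bar r'}=\frac{k-2}{2(p-1)m^2}.
\]
Lemma \ref{lem:rho} therefore gives
\begin{equation}\label{eq:contra}
\bar r'\le\frac{\tau-1}{2\tau(\tau+3)},\qquad a\le\frac16,\qquad(\tau-1)a\le\frac54 .
\end{equation}
For $k=1$ we have $\bar r'\ge1/2$, a contradiction. For $k\ge2$, use $m_c^2-m^2=(\tau-1)/(p-1)$ and $\tau\le p-1$ to get
\[
\Big(\frac m{m_c}\Big)^{k-2}\ge e^{-(\tau-1)a},\qquad\frac{p-k}{p-1}=m_c^2-2am^2\ge\frac23m_c^2\ge\frac{2(\tau-1)}{3\tau}.
\]
The first inequality in \eqref{eq:contra} then gives $(\tau+3)e^{-(\tau-1)a}\le3/2$. By the other two, the left side is at least $4e^{-1/3}$ if $\tau\le3$, and at least $6e^{-5/4}$ if $\tau\ge3$. Both numbers exceed $3/2$, a contradiction.
\end{proof}

\section{The number of deep minima}\label{sec:many}

We now prove Theorem \ref{thm:sharp}. The main step concerns a single parallel. Fix $m_0\in(-m_c,m_c)$ and put $s=m_0^2$ and $\G=\G(s)$. For $\omega\in v^\perp$ let
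\[
Y(\omega)=X\big(m_0v+\sqrt{1-s}\,\omega\big),\qquad \E Y(\omega)Y(\omega')=\frac{\nu(\omega\cdot\omega')}N,\qquad\nu(q)=(s+(1-s)q)^p .
\]
On the unit sphere of $v^\perp$ write, as in \eqref{eq:cov},
\[A(\omega)=-\nabla^2Y(\omega)=R(\omega)-\sqrt{\nu''(1)}\,W(\omega),\]
where $R$ is the radial derivative. Let $\phi$ be the minimizer in \eqref{eq:parisi} with $b=1$, and put $\kappa=\phi(1)/(1-s)$ and $R_0=\nu''(1)\kappa+1/\kappa$. Lemma \ref{lem:phi} says that $\nu''(1)\kappa^2<1$ and $\nu'(1)\kappa<\G$. Using \eqref{eq:Omega}, we obtain
\begin{equation}\label{eq:gaps}
4\gamma:=R_0-2\sqrt{\nu''(1)}>0,\qquad\Delta:=\G-\nu'(1)\kappa>0,\qquad\int\frac{\mu_{sc}(dw)}{R_0-\sqrt{\nu''(1)}\,w}=\kappa .
\end{equation}
Call $\omega$ an \emph{$\eps$-peak} if $\nabla Y(\omega)=0$, $Y(\omega)\ge\G-\eps$ and $A(\omega)\succeq\gamma$.

\begin{proposition}\label{prop:peaks}
For every $\eps>0$ there is $\delta>0$ such that, with overwhelming probability, there are at least $e^{\delta N}$ $\eps$-peaks.
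\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp} assuming Proposition \ref{prop:peaks}]
(i) Here $L=x_*$. By Lemma \ref{lem:thr}, $m_*>m_c$, $\Phi(m_*)>E_0$ and $\Phi''(m_*)<0$. By Proposition \ref{prop:deep} and compactness, for small $\eps$ the window $[-1,1]\times(-\infty,x_*+\eps]$ avoids $\mathcal R$ and meets $\mathcal Z$ exactly in the $d_k$ points with $m^k=m_*^k$. Apply Theorem \ref{thm:count}.

(ii) By \eqref{eq:low} we may take $m_0$ to be a maximizer of $P$. We work on the events of Lemma \ref{lem:unif}(a) and Propositions \ref{prop:profile} and \ref{prop:peaks}. There is $\delta_1>0$, independent of $\eps$, such that $A\succeq\gamma/2$ within geodesic distance $3\delta_1$ of any peak. The closed balls $B(\omega,\delta_1)$ around distinct peaks are therefore disjoint, and $Y\le Y(\omega)-\gamma\delta_1^2/4$ on $\partial B(\omega,\delta_1)$.

Use the coordinates $(m,\omega)\mapsto mv+\sqrt{1-m^2}\,\omega$. Near $m_0$, the function $F$ is $C$-Lipschitz in $m$. Since $P$ is not constant on any interval near $m_0$, we can choose $m_-<m_0<m_+$ with
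\[C(m_+-m_-)<\gamma\delta_1^2/4\qquad\text{and}\qquad P(m_\pm)<P(m_0).\]
We may assume that $\eps$ is so small that $P(m_\pm)<P(m_0)-2\eps$.

Let $\omega$ be an $\eps$-peak. Then $F(m_0,\omega)\ge P(m_0)-\eps=-L-\eps$, and $F<F(m_0,\omega)$ on the whole boundary of $[m_-,m_+]\times B(\omega,\delta_1)$. So each of these disjoint cylinders contains a local maximum of $F$ counted by $\D_N(\eps)$.
\end{proof}

The proof of Proposition \ref{prop:peaks} requires two lemmas. The first is a one-sided form of the radial derivative formula in \cite{Se}; we include its short proof.

\begin{lemma}\label{lem:radial}
For every $\eta>0$ there is $\eps>0$ such that, with overwhelming probability, $Y(\omega)\ge\G-\eps$ implies $R(\omega)\ge R_0-\eta$.
\end{lemma}

\begin{proof}
Let $b=s+(1-s)(1-t)^2$. Using the restriction of $\phi$ to $[s,b]$ in \eqref{eq:parisi} gives $\G(s,b)\le\G-tR_0+o(t)$ as $t\downarrow0$. With overwhelming probability, for all unit vectors $\omega$,
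\[Y(\omega)-tR(\omega)-Ct^2\le Y((1-t)\omega)\le\G(s,b)+t^2 .\]
Take $t$ small and $\eps=t^2$.
\end{proof}

\begin{lemma}\label{lem:gap}
With overwhelming probability, $A(\omega)\succeq3\gamma$ at every global maximizer $\omega$ of $Y$.
\end{lemma}

\begin{proof}
We use Harg\'e's inequality \cite[Theorem 1.1]{Ha}. It states that if a probability measure $\pi$ on a finite-dimensional space has mean $\bar a$ and a log-concave density with respect to a centered Gaussian measure $\pi_0$, then $\int\psi(a-\bar a)\,\pi(da)\le\int\psi\,d\pi_0$ for every convex $\psi$.

The maximum of $Y$ is a convex function of the couplings, so it is almost surely differentiable in them. Its gradient determines $\sigma^{\otimes p}$ for any maximizer $\sigma$ on the parallel. Hence there are at most two maximizers.

Fix $\omega_0$, and let $\pi_0$ be the law of $Y$ given $\nabla Y(\omega_0)=0$. Define the probability measure
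\[d\pi\propto\det A(\omega_0)\,\indi\{Y(\omega)\le Y(\omega_0)\text{ for all }\omega\}\,d\pi_0 .\]
The event in braces is convex, and $A(\omega_0)\succeq0$ on it. The matrix $A(\omega_0)$ is linear in $Y$, and the determinant is log-concave on positive semidefinite matrices. So this density is log-concave. The measure $\pi$ is invariant under the orthogonal maps fixing $\omega_0$, so $\E_\pi W(\omega_0)$ is a multiple of the identity. The function
\[\psi(W)=\Big(\lambda_{\max}(W)-\frac{\tr W}{N-2}-2-\eta\Big)_+\]
is convex, and it does not change when a multiple of the identity is added to $W$. The Kac--Rice formula, isotropy and Harg\'e's inequality give
\[
\E\sum_{\omega\in\arg\max Y}\psi(W(\omega))=\E\big[\#\arg\max Y\big]\;\E_\pi\psi(W(\omega_0))\le2\,\E_{\pi_0}\psi(W(\omega_0)).
\]
Under $\pi_0$ the matrix $W(\omega_0)$ is a GOE matrix, so the right side is $O(e^{-cN})$. By Markov's inequality and Lemma \ref{lem:unif}(b), $\lambda_{\max}(W)\le2+3\eta$ at all maximizers with overwhelming probability. Now apply Lemma \ref{lem:radial} with $\eta$ small.
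\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:peaks}]
The idea is that, with few peaks, an independent perturbation would raise the maximum of $Y$ by too little.

Apply Lemma \ref{lem:radial}, and Lemma \ref{lem:unif}(b) with $f(w)=1/\max\{\gamma,R_0-\eta-\sqrt{\nu''(1)}\,w\}$, for a small $\eta$. By \eqref{eq:gaps} we may decrease $\eps$ so that, with overwhelming probability, every $\eps$-peak satisfies
\begin{equation}\label{eq:trace}
\frac{\nu'(1)}N\tr A(\omega)^{-1}\le\G-\frac\Delta2 .
\end{equation}

Let $\tilde Y$ be an independent copy of $Y$, and let $Y_t=Y+t\tilde Y$ for a small fixed $t>0$. Below, $C$ does not depend on $t$. The field $Y_t$ has the law of $\sqrt{1+t^2}\,Y$. Let $\omega_t$ be a maximizer of $Y_t$. With overwhelming probability, both $Y$ and $\tilde Y$ satisfy the bounds of Lemma \ref{lem:unif}(a), and
\begin{equation}\label{eq:good}
\max Y\le\G+t^3,\qquad Y_t(\omega_t)\ge\sqrt{1+t^2}\,\G-t^3,\qquad-\nabla^2Y_t(\omega_t)\succeq3\gamma .
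\end{equation}
On this event $|\nabla Y(\omega_t)|\le Ct$ and $Y(\omega_t)\ge\G-Ct$. For small $t$, we also have $A\succeq\gamma$ on a ball around $\omega_t$ whose radius does not depend on $t$. The maximum of $Y$ over this ball is then attained within distance $Ct$ of $\omega_t$, at an $\eps$-peak $\omega$. Write $\omega_t=\exp_\omega(a)$ with $|a|\le Ct$. Taylor's formula gives
\begin{align}
Y_t(\omega_t)&\le Y(\omega)+t\tilde Y(\omega)+t\langle\nabla\tilde Y(\omega),a\rangle-\tfrac12\langle a,A(\omega)a\rangle+Ct^3\notag\\
&\le\G+t\tilde Y(\omega)+\tfrac{t^2}2\langle\nabla\tilde Y(\omega),A(\omega)^{-1}\nabla\tilde Y(\omega)\rangle+Ct^3.\label{eq:taylor}
\end{align}

Condition on a realization of $Y$ satisfying \eqref{eq:trace}. At each peak, $\tilde Y(\omega)$ has variance $1/N$, the vector $\nabla\tilde Y(\omega)$ has covariance $\nu'(1)I/N$, and $\|A(\omega)^{-1}\|\le1/\gamma$. By the Gaussian tail bound and Bernstein's inequality, there is $\delta=\delta(t)>0$ such that
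\begin{equation}\label{eq:each}
\tilde Y(\omega)\le t^2\qquad\text{and}\qquad\langle\nabla\tilde Y(\omega),A(\omega)^{-1}\nabla\tilde Y(\omega)\rangle\le\G-\Delta/4,
\end{equation}
except with conditional probability $e^{-2\delta N}$. If there are fewer than $e^{\delta N}$ peaks, then \eqref{eq:each} holds at all of them, except with conditional probability $e^{-\delta N}$. In that case \eqref{eq:good} and \eqref{eq:taylor} give
\[\sqrt{1+t^2}\,\G\le\G+\frac{t^2}2\Big(\G-\frac\Delta4\Big)+Ct^3,\]
which is false for small $t$. So the probability of having fewer than $e^{\delta N}$ peaks is exponentially small.
\end{proof}

\section{Proof of Theorem \ref{thm:window}}\label{sec:window}

Let $k<k_c$. Then $\ltr=\lambda_c$, and at this value $m_*=m_c$ and $-L=\Phi(m_c)>E_0$. Let $V$ be the open square of side $2\delta$ centered at $(m,r)=(m_c,2)$. We choose $\delta$ small below, and then $\eps$ small in terms of $\delta$.

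By Proposition \ref{prop:deep} and compactness, at $\lambda_c$ we have $S<0$ on the part of $\{x\le L+2\eps\}$ outside $V$ and, for even $k$, its mirror image. For even $k$, the integrand of \eqref{eq:KR} is even in $m$. Lemma \ref{lem:first} therefore gives
\[\E\,\D_N(\eps)=d_kI_N+o(1),\]
where $I_N$ is the mean number of minima in $V_N=V\cap\{x\le L+\eps\}$ at strength $\lambda_N$. For large $N$, the sets $V_N$ contain a fixed neighborhood of $(m_c,2)$.

\emph{Step 1: an exact formula.} On $V$ we have $\theta\ge0$, so the matrix $A=r-W-\theta ee^T$ satisfies
\[\det A\,\indi\{A\succ0\}=\det(r-W)\,\indi\{r-W\succ0\}\,\big(1-\theta\,e^T(r-W)^{-1}e\big)_+ .\]
As in \cite{ABC,Fy}, we regard $r$ as the top eigenvalue of a GOE matrix of size $N$, with eigenvalues $\mu_1>\dots>\mu_N$. Let $Z_n=\int_{\R^n}\prod_{i<j}|\mu_i-\mu_j|\,e^{-N\sum\mu_i^2/4}d\mu$. Mehta's integral gives
\[Z_N/(NZ_{N-1})=\sqrt2\,(2/N)^{N/2}\,\Gamma(N/2).\]
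Let $(a_2,\dots,a_N)$ be an independent uniform unit vector, and put $T_N=\sum_{i\ge2}a_i^2/(\mu_1-\mu_i)$. Formula \eqref{eq:KR} becomes
\begin{equation}\label{eq:IN}
I_N=\tilde c_N\,\E\int\tau^{-3/2}e^{NQ(m,\mu_1)}(1-\theta T_N)_+\,\indi\{(m,\mu_1)\in V_N\}\,dm .
\end{equation}
Here, with $l=\log\tau$ and $y$ as in \eqref{eq:square},
\[
2Q(m,r)=l-\frac{r^2}2\tanh\frac l2-y^2,\qquad
\tilde c_N=\frac{2\sqrt2(p-1)}{\sqrt{\pi\beta}}\,\frac{\Gamma(N/2)}{\Gamma((N-1)/2)}\sim2(p-1)\sqrt{\frac N{\pi\beta}} .
\]

\emph{Step 2: the random inputs.} The variable $\xi_N=N^{2/3}(\mu_1-2)$ converges in law to $\mathrm{TW}_1$ \cite{TW}. By \cite[Theorem 1]{LR},
\begin{equation}\label{eq:LR}
\Pp(|\xi_N|\ge t)\le Ce^{-t^{3/2}/C},\qquad0\le t\le N^{2/3}.
\end{equation}
We claim that $T_N\to1$ in probability. Integration by parts in $\mu_1$ gives $\E\sum_{i\ge2}(\mu_1-\mu_i)^{-1}=\frac N2\E\mu_1$, so $\E T_N\to1$. For each $\eta>0$, with probability tending to one, $T_N\ge\sum_{i\ge2} a_i^2/(2+\eta-\mu_i)$. The last sum converges in probability to $\Omega'(2+\eta)$, which tends to $1$ as $\eta\downarrow0$. Since $T_N\geq0$, the claim follows.

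\emph{Step 3: the limit.} At $(m,r,\lambda)=(m_c,2,\lambda_c)$ we have $\tau=1$, $h=m_c$ and
\[
y=0,\qquad\partial_my=\sqrt{2/\beta}\,(p-k)>0,\qquad\lambda\,\partial_\lambda y=-\sqrt{2/\beta}\,m_c,\qquad1-\theta=\frac{p-k}{p-1}.
\]
For small $\delta$ we may thus use $y$ in place of $m$ as the variable of integration. At this point $\partial_ml=-2(p-1)m_c$, so the implicit function theorem and the choice of $\lambda_N$ give
\begin{equation}\label{eq:l}
l=-2wN^{-1/3}+O\big(|y|+|r-2|+N^{-2/3}\big).
\end{equation}
Put $y=N^{-1/2}t$ and $r=2+N^{-2/3}\xi$. We have
\[2Q+y^2=\frac{l^3}{12}-(r-2)l+O\big(|l|^5+|r-2||l|^3+(r-2)^2|l|\big).\]
Hence $NQ\to-w^3/3+w\xi-t^2/2$, locally uniformly in $(t,\xi)$. For small $\delta$, this expansion and \eqref{eq:l} also give
\[2Q+y^2\le\tfrac12y^2+C\big(N^{-1}+N^{-1/3}|r-2|+(r-2)^2\big)\qquad\text{on }V,\]
with $C$ independent of $\delta$. Therefore
\begin{equation}\label{eq:dom}
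NQ\le-t^2/4+C\big(1+|\xi|+\sqrt\delta\,|\xi|^{3/2}\big)\qquad\text{on }V.
\end{equation}
Consider the integral in \eqref{eq:IN} multiplied by $\tilde c_N$. By Step 2 and dominated convergence in $t$, it converges in law to
\[
\frac{2(p-1)}{\sqrt{\pi\beta}}\cdot\frac{\sqrt{2\pi}}{\sqrt{2/\beta}\,(p-k)}\cdot\frac{p-k}{p-1}\;e^{-w^3/3+w\mathrm{TW}_1}=2e^{-w^3/3+w\mathrm{TW}_1}.
\]
It vanishes when $|\xi_N|\ge\delta N^{2/3}$. By \eqref{eq:LR} and \eqref{eq:dom}, it is bounded in $L^2$ if $\delta$ is small. The expectations therefore converge, which proves the theorem. \qed

\appendix

\section{The Kac--Rice formula and random matrix estimates}

Our GOE matrices have size $N$, $N-1$ or $N-2$, and entries of variance $(1+\delta_{ij})/N$. The function $\Omega$ is even and equals $r^2/4-1/2$ on $[-2,2]$. Moreover
\begin{equation}\label{eq:Omega}
\Omega(z+1/z)=z^2/2-\log z,\qquad\Omega'(z+1/z)=z,\qquad0<z\le1 .
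\end{equation}

Let $Y$ be a centered Gaussian polynomial with covariance $\nu(\sigma\cdot\sigma')/N$. Differentiating the covariance shows that, at a point of the unit sphere,
\begin{equation}\label{eq:cov}
\nabla Y\sim\mathcal N\big(0,\nu'(1)I/N\big),\qquad-\nabla^2Y=R-\sqrt{\nu''(1)}\,W .
\end{equation}
Here $R$ is the radial derivative, $W$ is a GOE matrix, and $\nabla Y$, $R$, $W$ are independent. For $X$ we have $R=pX$.

Our fields are almost surely Morse. We use the weighted Kac--Rice formula \cite[Theorem 6.4]{AW}. The fields are finite-dimensional, so by a monotone class argument the weight may be any nonnegative measurable function of the point and the field. The signal adds $\lambda m^{k-1}\sqrt{1-m^2}\,e$ to the gradient, where $e$ is the unit tangent vector pointing towards $v$. For bounded measurable $\psi$, invariant under orthogonal conjugation of its last argument, we obtain
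\begin{multline}\label{eq:KR}
\E\sum_{\nabla F(\sigma)=0}\psi\Big(m,r,\frac{-\nabla^2F}{\sqrt{p(p-1)}}\Big)\\
=c_N\int_{-1}^1\!\int_\R\tau^{\frac{N-3}2}e^{-\frac N2\left(\tau h^2+(r-mh)^2/\beta\right)}\,\E\big[|\det A|\,\psi(m,r,A)\big]\,dr\,dm ,
\end{multline}
where $W$ has size $N-1$ and
\[
A=r-W-\theta ee^T,\qquad\theta=(1-m^2)h'(m),\qquad c_N=\frac{2\pi^{(N-1)/2}}{\Gamma(\frac{N-1}2)}\Big(\frac N{2\pi}\Big)^{N/2}\frac{p-1}{\sqrt\beta}=e^{N/2+o(N)}.
\]

\begin{lemma}\label{lem:first}
Uniformly in $r\in\R$ and bounded $\theta$,
\begin{equation}\label{eq:det}
\big(\E|\det A|^2\big)^{1/2}\le e^{N\Omega(r)+o(N)}.
\end{equation}
If $D\subset[-1,1]\times\R$ is closed and $\Sigma<0$ on $D$, then the mean number of critical points with $(m,r)\in D$ is $O(e^{-cN})$, uniformly for signal strengths near $\lambda$.
\end{lemma}

\begin{proof}
The function $f(w)=\log\max\{|w|,\eta\}$ is $\eta^{-1}$-Lipschitz, so $\log|\det A|\le\tr f(r-W)+|\theta|/\eta$. As a function of the standard Gaussians defining $W$, this trace is $C/\eta$-Lipschitz. The mean spectral measure converges to $\mu_{sc}$ in Wasserstein distance, so the mean of the trace is at most $N(\Omega(r)+C\eta+o(1))$, uniformly in $r$. Gaussian concentration, followed by $\eta\downarrow0$, gives \eqref{eq:det}.

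The density in \eqref{eq:KR} is thus at most $\tau^{-3/2}e^{N\Sigma+o(N)}$. The function $\tau^{-3/2}e^{3\Sigma}$ is integrable. Also $\Sigma\to-\infty$ as $|m|\to1$ or $|r|\to\infty$, locally uniformly in $\lambda$. So $\sup_D\Sigma\le-c$ for all signal strengths near $\lambda$, and the second claim follows.
\end{proof}

The next lemma is standard; compare \cite{Su21,Se}.

\begin{lemma}\label{lem:unif}
The following hold with overwhelming probability.
\begin{enumerate}
\item[(a)] The Euclidean derivatives of $X$ of order at most three have operator norm at most $C$ on the unit ball.
\item[(b)] For a fixed Lipschitz function $f$ and a fixed $\eta>0$, the matrices $W(\omega)$ of Section \ref{sec:many} satisfy $\sup_\omega|N^{-1}\tr f(W(\omega))-\int f\,d\mu_{sc}|\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A union bound over a net of size $e^{CN}$ bounds the injective norm of $N^{-1/2}J$, which gives (a). For fixed $\omega$, Gaussian concentration shows that the bound in (b), with $\eta/2$, fails with probability at most $e^{-cN^2}$. On the event in (a), $N^{-1}\tr f(W(\omega))$ is $C$-Lipschitz in $\omega$. Another union bound over a net gives (b).
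\end{proof}

\section{Analysis of the threshold}

\begin{lemma}\label{lem:thr}
We have $2<k_c<p$, and the following hold.
\begin{enumerate}
\item[(a)] If $\lambda\ge\ltr$, then $m_*$ exists, $m_*\ge m_c$, $\Phi(m_*)\ge E_0$ and $\Phi''(m_*)<0$. All inequalities are strict if $\lambda>\ltr$. At $\lambda=\ltr$ we have $m_*=m_{tr}$, and $\Phi(m_*)>E_0$ if and only if $k<k_c$.
\item[(b)] If $m\in[m_c,1)$ is a critical point of $\Phi$ with $\Phi(m)\ge E_0$, then $\lambda\ge\ltr$ and $m=m_*$. For $k\le k_c$, every critical point in $[m_c,1)$ has $\Phi(m)\ge E_0$.
\item[(c)] Let $k<p$. Then $\ltr\ge\lambda_c$. If $\lambda\ge\lambda_c$, then $m_*\ge m_c$. If $\lambda<\lambda_c$, then $\Phi'<0$ on $[m_c,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(0,1)$ we have $\Phi'(m)=m^{k-1}(\lambda-\Lambda(m))$. At a critical point, $\Phi''=-m^{k-1}\Lambda'$ and $\Phi=U$, where
\[U(m)=\frac{\sqrt p}k\,\frac{1+(k-1)(1-m^2)}{\sqrt{1-m^2}} .\]
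Both $\Lambda'$ and $U'$ have the sign of $1-(k-1)(1-m^2)$, and both functions tend to infinity as $m\uparrow1$. If $k<p$, they increase on $[m_c,1)$.

The number $U(m_c)=\sqrt\beta\,(1+\frac{p-2}k)$ decreases in $k$ and equals $E_0$ at $k=k_c$. It exceeds $\sqrt p$ at $k=2$ and equals $2/\sqrt\beta$ at $k=p$. Propositions \ref{prop:K}(b) and \ref{prop:profile} give $2/\sqrt\beta<E_0<\sqrt p$. Hence $2<k_c<p$.

If $k>k_c$, then $U(m_c)<E_0$. So $U$ crosses the level $E_0$ exactly once in $[m_c,1)$, on its increasing branch. Solving a quadratic equation in $\sqrt{1-m^2}$ shows that the crossing is at $m_{tr}$. Thus, for every $k$,
\[\{m\in[m_c,1):U(m)\ge E_0\}=[m_{tr},1),\]
and $\Lambda',U'>0$ on this interval. Statements (a), (b) and (c) follow.
\end{proof}

\begin{lemma}\label{lem:rho}
For $\tau>1$,
\[
0<\varrho'(\tau)\le\frac{\tau-1}{2\tau(\tau+3)},\qquad-\frac{\varrho''(\tau)}{\varrho'(\tau)}\le\min\Big\{\frac16,\frac5{4(\tau-1)}\Big\}.
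\]
\end{lemma}

\begin{proof}
For $r=z+1/z$ with $0<z<1$ and $\zeta=z^2$,
\[
\partial_rK=-\frac{2(\tau-\zeta)}{z(1+\tau)},\qquad\partial_\tau K=\frac{(\tau-\zeta)(\tau-1/\zeta)}{\tau(1+\tau)^2}.
\]
Now take $r=\varrho(\tau)$. The function $K(\cdot,r)$ vanishes at $\zeta$ and strictly decreases on $[\zeta,1/\zeta]$, so $\tau>1/\zeta$. Implicit differentiation, with $z'=-\zeta\varrho'/(1-\zeta)$, gives
\begin{equation}\label{eq:rhoprime}
\varrho'=\frac{\tau z-1/z}{2\tau(1+\tau)}>0,\qquad-\frac{\varrho''}{\varrho'}=\frac1{2\tau(1-\zeta)}-\frac1{\tau(\tau\zeta-1)}+\frac1{2(1+\tau)} .
\end{equation}
Both right sides increase with $\zeta\in(1/\tau,1)$.

Let $\bar\zeta=(\tau+3)/(3\tau+1)$ and $D=(3\tau+1)(\tau+3)$. At $\bar\zeta$, the right side of \eqref{eq:Kz} equals
\[\log\frac{\tau(3\tau+1)}{\tau+3}-\frac{12(\tau^2-1)}D .\]
This vanishes at $\tau=1$ and has derivative $9(\tau-1)^4/(\tau D^2)$, so it is positive. Since $K$ decreases in $r$, it follows that $\zeta<\bar\zeta$. Substituting $\bar\zeta$ in \eqref{eq:rhoprime} gives
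\[
\varrho'\le\frac{\tau-1}{2\tau\sqrt D}\le\frac{\tau-1}{2\tau(\tau+3)},\qquad-\frac{\varrho''}{\varrho'}\le\frac{5\tau^2-10\tau-3}{4\tau(\tau^2-1)} .
\]
The last fraction is at most $5/(4(\tau-1))$. It is at most $1/6$ because $\tau(2\tau-7)(\tau-4)+9>0$ for $\tau>0$.
\end{proof}

\section{The variational problem on a parallel}\label{app:var}

Let $\xi(q)=q^p$ and $s=m^2<b\le1$. The restriction of $X$ to $\{\sigma\cdot v=m,\ |\sigma|^2=b\}$ is a spherical spin glass with mixture $q\mapsto\xi(s+(b-s)q)$. Its constant term is negligible, and its linear term is an external field whose norm concentrates. We apply the zero temperature Parisi formula of Chen and Sen \cite[Theorems 1 and 2, Proposition 1]{CS}; see also \cite{JT}. After an affine change of variable, it states that the mean of the maximum converges to
\begin{equation}\label{eq:parisi}
\G(s,b)=\min_\phi\frac12\Big(\xi'(s)\phi(s)+\int_s^b\big(\xi''(q)\phi(q)+\phi(q)^{-1}\big)dq\Big).
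\end{equation}
The minimum is over continuous, positive, concave, nonincreasing functions on $[s,b]$, and the minimizer is unique. By Gaussian concentration, the maximum is within any fixed distance of $\G(s,b)$ with overwhelming probability.

Take $b=1$, and write $\G(s)=\G(s,1)$ and $\G(1)=0$. For the minimizer $\phi$, put
\[g(q)=\int_q^1\Big(\xi'(t)-\int_s^t\phi^{-2}\Big)dt .\]
The cited results also state the following.
\begin{itemize}
\item We have $g\ge0$ and $g'(1)=0$.
\item The function $\phi$ is affine on every interval where $g>0$, and $\phi'(s)=0$ if $g(s)>0$.
\item The function $\phi$ is constant if and only if $s\ge m_c^2$.
\end{itemize}
The best constant $\phi$ gives the value $\sqrt{p(1-s)}$ in \eqref{eq:parisi}.

\begin{lemma}\label{lem:phi}
If $0\le s<m_c^2$, then $\xi''(1)\phi(1)^2<1$ and $p\,\phi(1)<\G(s)$. If also $s>0$, then $g$ has exactly one zero $q$ in $[s,1)$, and $q>s$.
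\end{lemma}

\begin{proof}
Optimizing over multiples of $\phi$ gives $\G(s)=\xi'(s)\phi(s)+\int_s^1\xi''\phi$. This exceeds $p\,\phi(1)$, because $\phi$ is nonincreasing and not constant.

The function $d=\phi-(\xi'')^{-1/2}$ is strictly concave on $(s,1]$, and $g''=\phi^{-2}-\xi''$ has the sign of $-d$. Recall that $g(1)=g'(1)=0$. Suppose that $d(1)\ge0$. If $d(t)\ge0$ for some $t\in(s,1)$, then $d>0$ on $(t,1)$, so $g<0$ there, which is impossible. Otherwise $d<0$ on $(s,1)$. Then $g>0$ on $[s,1)$ and $\phi$ is constant, which is also impossible. Hence $d(1)<0$.

Since $\phi$ is not constant, $g$ has a zero in $[s,1)$. If $s>0$, then $g'(s)=-\xi'(s)<0$, so $g(s)>0$. Two zeros in $(s,1)$ would give five zeros of $g'$ in $(s,1]$, and hence four zeros of $d$. This contradicts strict concavity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
By Lemma \ref{lem:unif}(a), with overwhelming probability the functions $\alpha\mapsto F(v\sin\alpha+\omega\cos\alpha)$ have first and second derivatives bounded uniformly over unit vectors $\omega\perp v$. Their maximum over $\omega$ is therefore Lipschitz, and it becomes convex after adding $C\alpha^2$. This turns the pointwise convergence above into uniform convergence, and gives the convexity statement. The comparison with $\Phi$ follows from the characterization of constant minimizers. The equator carries the pure $p$-spin model, so $P(0)=E_0$.

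It remains to exclude flat pieces. Let $0<s<m_c^2$, and take $q$ from Lemma \ref{lem:phi}. Then $\phi$ equals a constant $\phi_0$ on $[s,q]$ and is affine on $[q,1]$. Put $a=\phi_0/\phi(1)$. For $t\ge q$ we have $\int_q^t\phi^{-2}=(t-q)/(\phi_0\phi(t))$. The equations $g(q)=g'(q)=g'(1)=0$ thus become
\[
\int_0^1\frac{t\,dt}{t+a(1-t)}=\frac{\xi(1)-\xi(q)-\xi'(q)(1-q)}{(1-q)(\xi'(1)-\xi'(q))},\qquad\phi_0^2=\frac{a(1-q)}{\xi'(1)-\xi'(q)},\qquad s=q-\xi'(q)\phi_0^2 .
\]
The integral is analytic in $a$, has negative derivative, and maps $(0,\infty)$ onto $(0,1)$. These equations therefore define $a$, $\phi_0$ and $s$ as analytic functions of $q\in(0,1)$. The right side of the first equation tends to $1/p$ as $q\downarrow0$, and to $1/2$, its value for $a=1$, as $q\uparrow1$. Hence
\begin{equation}\label{eq:ends}
s(q)\sim q\quad(q\downarrow0),\qquad1<p\,\phi_0(0+)^2<\infty,\qquad p\,\phi_0(1-)^2=\frac1{p-1}.
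\end{equation}

For $s'$ near $s$, use the same $\phi$ in \eqref{eq:parisi}, extended by the constant $\phi_0$ if necessary. This gives $\G(s')\le\G(s)-(s'-s)/(2\phi_0)$. Suppose that $P$ is constant on an open interval inside $\{0<|m|<m_c\}$. Then $\G$ is differentiable at the corresponding values of $s$, so $\G'(s)=-1/(2\phi_0)$ and $\lambda m^{k-1}=m/\phi_0$. Thus
\[\lambda^2s(q)^{k-1}\phi_0(q)^2=s(q)\]
for uncountably many $q$, and by analyticity for all $q\in(0,1)$. Letting $q\downarrow0$ forces $k=2$. Then $\phi_0$ is constant in $q$, which contradicts \eqref{eq:ends}.
\end{proof}

\end{document}
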